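\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\eps{\varepsilon}
\def\dd{\,\mathrm{d}}
\def\SLE{\mathrm{SLE}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{SLE limits for aggregate Loewner evolution\\
at the critical exponent and for convex particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the planar growth model ALE$(0,\eta)$ for negative $\eta$. Higgs
proved that, with slit particles of capacity $c\to0$, the cluster converges to
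$\SLE_4$ if $\eta<-2$ and the regularisation parameter $\sigma$ is triply
exponentially small in $1/c$. We extend this to the critical value $\eta=-2$,
where an SLE limit was not expected, and to doubly exponentially small $\sigma$.
We also find, to leading order in $\log\log(1/\sigma)$, the exact
regularisation needed for the attachment distributions to be those of a simple
random walk.

We then settle Higgs's conjecture on the scaling limit for other particle
shapes. It holds for convex particles which meet the circle at a positive angle
or are Dini-smooth at the point of contact. For arbitrary convex particles it
holds for suitable arbitrarily small $\sigma$, but can fail for others. In
particular, for every $\eta<-1$, every $\SLE_\kappa$ with $\kappa\ge4$ is a
scaling limit of ALE$(0,\eta)$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Conformal aggregation}

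Diffusion-limited aggregation and the Eden model build a random cluster one
particle at a time, usually on a lattice. Hastings and Levitov \cite{HL}
observed that in the plane one can do without the lattice, by representing each
particle as a conformal map and the cluster as a composition of such maps. We
begin with this construction, for the class of particles proposed in
\cite[Section 6]{Higgs}. Let $\D$ be the open unit disc, $\T$ its boundary and
$\Delta=\C_\infty\setminus\overline\D$.

\begin{definition}
A \emph{particle} is a compact convex set $P\neq\{1\}$, symmetric about the
real axis, with $P\cap\overline\D=\{1\}$. Its \emph{contact angle} is
\[
 \pi a(P)=\frac\pi2-\sup_{z\in P\setminus\{1\}}|\arg(z-1)|.
\]
We call $P$ \emph{regular} if $a(P)>0$ or if $\partial P$ is Dini-smooth near
$1$. The latter means that the tangent direction, as a function of arc length,
has a modulus of continuity $\omega$ with $\int_0^1\omega(t)\dd t/t<\infty$.
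\end{definition}

Every particle lies in $\{\re z\ge1\}$, so $0\le a\le\frac12$. The value
$\frac12$ is taken exactly by the \emph{slits}, the particles contained in the
real axis. Polygons, ellipses and segments tangent to $\T$ are all regular.

Let $f\colon\Delta\to\Delta\setminus P$ be the conformal map with
$f(z)=e^cz+O(1)$ at infinity, where $c>0$ is the \emph{capacity} of $P$. It
extends continuously to $\T$, and there is a unique $\beta\in(0,\pi)$ such that
$f(e^{it})$ traces $\partial P$ for $|t|\le\beta$ and traces $\T$ for
$\beta\le t\le2\pi-\beta$. We write $b=e^{i\beta}$, so that
$f(b)=f(\bar b)=1$.

\begin{definition}
Given angles $(\theta_n)_{n\ge1}$, let
$f_n(z)=e^{i\theta_n}f(e^{-i\theta_n}z)$ and
\[
 \Phi_{k,n}=f_{k+1}\circ\dots\circ f_n,\qquad \Phi_n=\Phi_{0,n},\qquad
 K_n=\C_\infty\setminus\Phi_n(\Delta).
\]
We call $K_n$ the \emph{cluster}, and $e^{i(\theta_n\pm\beta)}$ the
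\emph{basepoints} of the $n$th particle.
\end{definition}

\subsection{Aggregate Loewner evolution}

The following rule for choosing the angles is due to Sola, Turner and Viklund
\cite{STV}.

\begin{definition}
Let $\sigma>0$, let $\eta$ be real and put $\nu=-\eta$. In the ALE$(0,\eta)$
process, $\theta_1=0$ and, given $\theta_1,\dots,\theta_n$, the angle
$\theta_{n+1}\in(\theta_n-\pi,\theta_n+\pi]$ has density
\[
 h_{n+1}(\theta)=\frac{|\Phi_n'(e^{\sigma+i\theta})|^\nu}{Z_n},\qquad
 Z_n=\int_{-\pi}^{\pi}|\Phi_n'(e^{\sigma+i\theta})|^\nu\dd\theta.
\]
We also write $h_{n+1}(I)$ for the mass of a set $I$.
\end{definition}

The limit as $c\to0$ is a disc when $\eta=0$ \cite{NT}, and also when
$\eta\le1$ and $\sigma$ is at least a suitable power of $c$ \cite{NST}. For
$\eta>1$ and small $\sigma$ the limit is a single slit \cite{STV}, or the
Laplacian path model if growth starts from several arms \cite{HiggsTip}.

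The work closest to ours is that of Higgs \cite{Higgs}, who showed that for
slits, $\eta<-2$ and $\sigma\le c^{2^{2^{1/c}}}$, each particle lands next to a
basepoint of its predecessor. The angles then imitate a simple random walk with
steps $\pm\beta$, and the cluster converges to $\SLE_4$. That paper argues that
an SLE limit is unlikely at $\eta=-2$, leaves the optimal $\sigma$ open, and
conjectures $\SLE_\kappa$ limits for other particles. We know of no later
progress on these three questions.

\subsection{Our results}

Fix $T>0$, and put $N=\lfloor T/c\rfloor$ and
$\xi^c_t=\theta_{\lfloor t/c\rfloor+1}$. As in \cite{Higgs}, clusters converge
in the Carath\'eodory sense: the corresponding maps converge locally uniformly.
Our first result contains the main theorem of \cite{Higgs}.

\begin{theorem}\label{thm:slit}
Consider $\mathrm{ALE}(0,\eta)$ with slit particles and $\eta\le-2$. Suppose
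that
\begin{equation}\label{eq:sigma}
 \frac{\log(1/\sigma)}{N2^N}\to\infty\qquad\text{as }c\to0,
\end{equation}
which holds for example if $\sigma\le c^{N2^N}$. Then $\xi^c$ converges in
distribution in the Skorokhod space $D[0,T]$ to $2B$, where $B$ is a standard
Brownian motion, and $K_N$ converges in distribution to the radial $\SLE_4$
hull of capacity $T$.
\end{theorem}

The next result shows that the random walk mechanism really does require a
doubly exponentially small $\sigma$. Let $m=\lceil\log(1/c)\rceil$, let
$I_n^\pm$ be the interval of radius $\beta/10$ about $\theta_n\pm\beta$, and let
\[
 \tau=\inf\Big\{n\ge m:\ \min_\pm h_{n+1}(I_n^\pm)<\tfrac12-c^2\Big\}.
\]

\begin{theorem}\label{thm:sharp}
For slit particles and $\eta\le-2$, if
$c\log_2\log(1/\sigma)\to T_*\in(0,\infty)$, then $c\tau\to T_*$ in probability.
\end{theorem}

Following \cite{Higgs}, a family $(P_c)$ of particles indexed by capacity is
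\emph{$\kappa$-stable} if $\beta^2/c\to\kappa$ as $c\to0$. The $\SLE_\infty$
hull of capacity $T$ means the disc $e^T\overline\D$. The conjecture in
\cite[Section 6]{Higgs} is that for $\eta<-2$ every $\kappa$-stable family has
limit $\SLE_\kappa$, provided that $\sigma$ is below some threshold depending
on $P_c$.

\begin{theorem}\label{thm:general}
Let $(P_c)$ be $\kappa$-stable with $\kappa\in[4,\infty]$, and suppose that
$\eta<-1/(1-a(P_c))$ for every $c$. There are sets $\Sigma_c\subset(0,\infty)$
with $\inf\Sigma_c=0$ such that, whenever $\sigma(c)\in\Sigma_c$, the cluster
$K_N$ converges in distribution to the radial $\SLE_\kappa$ hull of capacity
$T$. If $P_c$ is regular, then $\Sigma_c$ contains an interval
$(0,\sigma_0(c))$.
\end{theorem}

The condition on $\eta$ always holds if $\eta<-2$, and it is just $\eta<-1$ for
particles tangent to the circle.

\begin{corollary}\label{cor:all}
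For every $\eta<-1$ and $\kappa\in[4,\infty]$, there is a family of elliptical
particles for which $\mathrm{ALE}(0,\eta)$ converges to $\SLE_\kappa$ whenever
$\sigma(c)$ is small enough. Disc particles give $\SLE_6$.
\end{corollary}

Without regularity, the conjecture as stated is false.

\begin{theorem}\label{thm:counter}
There is a $\kappa$-stable family with $\kappa<\infty$, consisting of dilations
of one shape with contact angle $0$, with the following property. For every
$\eta<-1$ and every function $\sigma_0(c)>0$, one can choose
$\sigma(c)\le\sigma_0(c)$ so that $K_N\to e^T\overline\D$ in probability.
\end{theorem}

\begin{remark}
If $0<\nu(1-a)<1$, then by Lemma \ref{lem:gauge} and dominated convergence
$h_2$ has a limiting density as $\sigma\to0$. The second particle then does not
localise at the basepoints, and we make no claim about the scaling limit. Nor
do we identify the limiting cluster after the time $T_*$ of Theorem
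\ref{thm:sharp}. The threshold $\sigma_0$ in Theorem \ref{thm:general} is not
explicit.
\end{remark}

\subsection{Loewner's equation and SLE}\label{sec:loewner}

A measurable family $(\mu_t)$ of probability measures on $\T$ drives Loewner's
equation
\[
 \partial_tg_t(z)=zg_t'(z)\int_\T\frac{z+v}{z-v}\dd\mu_t(v),\qquad g_0(z)=z,
\]
whose hull at time $T$ is the complement of $g_T(\Delta)$. If $\mu_t$ is the
point mass at $e^{i\xi_t}$, then $\xi$ is called the driving function. Radial
$\SLE_\kappa$ has driving function $\sqrt\kappa B$, the driving function
$\xi^c$ generates the cluster of slits, and the uniform measure generates
$e^T\overline\D$. We use the following continuity property
\cite[Proposition 1]{JST}: if the measures $\mu_t\dd t$ converge weakly on
$\T\times[0,T]$ to a measure of the same form, then the maps $g_T$ converge
locally uniformly to the corresponding map.

\subsection{Structure of the paper}

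The results for slits follow from this description of a single step.

\begin{theorem}\label{thm:step}
Consider slit particles and $\nu\ge2$. Let $N=N(c)$ be any integers satisfying
\eqref{eq:sigma}, with $cN$ bounded away from $0$ and $\infty$, and put
$D=\beta(\sigma/\beta)^{3/4}$. With probability tending to one,
$|\theta_{n+1}-\theta_n|\le2\beta$ for all $n\le N$, and for all $m\le n\le N$,
\begin{equation}\label{eq:step}
 \Big|h_{n+1}\big([\theta_n\pm\beta-D,\theta_n\pm\beta+D]\big)-\tfrac12\Big|
 \le e^{-1/c}.
\end{equation}
\end{theorem}

Near the newest basepoints we use the method of \cite{Higgs}: follow a point
through the maps $f_n,f_{n-1},\dots,f_1$ and multiply the derivatives.
Elsewhere we argue differently. We never locate the older singularities of
$\Phi_n'$. Section \ref{sec:away} bounds their total contribution, for
arbitrary angles, using a Hardy space inequality from Section
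\ref{sec:distortion}.

At $\eta=-2$ the second particle misses the basepoint by about $\sigma^U$, with
$U$ uniform on $(0,1)$, and this is the obstacle met in \cite{Higgs}. In
Section \ref{sec:newest} we show that the error corrects itself: our bound on
it is raised to a fixed power at each step, and falls to $D$ within $m$ steps.
These steps are invisible in the limit. Section \ref{sec:proof} completes the
proofs for slits, and Section \ref{sec:shapes} treats general particles.

\subsection{Table of notation}\label{sec:notation}

The following notation is used for slits, in Sections
\ref{sec:distortion}--\ref{sec:proof}. There $c$ is small, $\sigma\le\beta^2$
and $n=O(1/c)$. Constants $C$ depend only on $\nu$ and the bound on $cn$, and
may change from line to line.

\begin{center}
\begin{tabular}{ll}
$s,\ \Lambda$ & $s=\sigma/\beta$ and $\Lambda=\log(1/s)$.\\
$d(z)$ & $\min(1,|z-b|/\beta,|z-\bar b|/\beta)$.\\
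$w,\ w_k$ & $w=e^{\sigma+i\theta}$ and $w_k=\Phi_{k,n}(w)$ for $0\le k\le n$.\\
$d_k$ & $d(e^{-i\theta_k}w_k)$ for $1\le k\le n$. Always $d_k\ge s$.\\
$\delta$ & $\delta(w)=\min_{1\le k\le n}d_k/|\Phi_{k,n}'(w)|$.\\
$r_k$ & $\delta|\Phi_{k,n}'(w)|$, so that $r_n=\delta$ and $r_k\le d_k$ for
 $k\ge1$.\\
$x\asymp y$ & $y/C\le x\le Cy$.\\
$x\preceq y$ & $x\le C^{1/c}y$. Note that $C^n\preceq1$ and
 $1/\beta\preceq1$.
\end{tabular}
\end{center}

\section{Distortion by a single particle}\label{sec:distortion}

We use two classical facts about the hyperbolic metric of $\Delta$. By Koebe's
distortion theorem, if $\Phi$ is conformal on $\Delta$ and fixes $\infty$, then
$\log|\Phi'|$ is Lipschitz in this metric with an absolute constant. By the
Schwarz--Pick lemma, if also $\Phi(\Delta)\subset\Delta$, then $\Phi$ does not
increase hyperbolic distances, and
\begin{equation}\label{eq:SP}
 |\Phi(z)|\ge|z|,\qquad |\Phi'(z)|\le\frac{|\Phi(z)|^2-1}{|z|^2-1}.
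\end{equation}

Write $\|\psi\|=\sup_{y>0}\int_{-\pi}^\pi|\psi(e^{y+i\theta})|\dd\theta$ for
the norm of the Hardy space $H^1(\Delta)$. The next lemma is a version of
Gabriel's inequality for integrals over convex curves.

\begin{lemma}\label{lem:hardy}
For every particle $P$ and every $\psi\in H^1(\Delta)$, we have
$\|(\psi\circ f)f'\|\le A\|\psi\|$, where $A$ depends only on an upper bound
for the diameter of $P$.
\end{lemma}

\begin{proof}
The boundary of $f(\Delta)$ is rectifiable, so $f'\in H^1(\Delta)$. If $\psi$
is continuous on $\overline\Delta$, a change of variables gives
\[
 \|(\psi\circ f)f'\|=\|\psi\|+\int_{\partial P}|\psi(z)|\,|\mathrm dz|,
\]
where $\partial P$ is counted twice if $P$ is a segment. A convex curve has
length at most $2\pi r$ inside any disc of radius $r$. Carleson's embedding
theorem \cite[Chapter II]{Garnett} says that integration of $|\psi|$ against a
measure on $\D$ is bounded by a multiple of the $H^1$ norm when discs of radius
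$r$ centred on $\T$ have mass $O(r)$. Applied after the inversion
$z\mapsto1/z$, it bounds the last integral by $C\|\psi\|$. For general $\psi$,
apply this to $\psi(e^yz)$, let $y\downarrow0$ and use Fatou's lemma.
\end{proof}

For the slit, $\beta\sim2\sqrt c$ and $(f+1)^2/f=e^c(z+1)^2/z$. Hence (see also
\cite{STV})
\begin{equation}\label{eq:explicit}
 (f(z)-1)^2=e^c\frac{f(z)}z(z-b)(z-\bar b),\qquad
 f'(z)=\frac{f(z)}z\,\frac{z-1}{\sqrt{(z-b)(z-\bar b)}}.
\end{equation}
Parts (i) and (ii) below are rescaled forms of estimates in \cite{STV,Higgs}.

\begin{lemma}\label{lem:slit}
For the slit there are $B_1(c),B_2(c)\asymp1$ such that the following hold for
$z,z'\in\Delta$ and $d=d(z)$.
\begin{enumerate}
\item[(i)] $|f'(z)|\le Cd^{-1/2}$.
\item[(ii)] If $d\le\frac12$, then $|f(z)-1|=\beta B_1d^{1/2}e^{O(\sqrt d)}$ and
$|f'(z)|=B_2d^{-1/2}e^{O(\sqrt d)}$.
\item[(iii)] If $d,t\le\frac14$ and $|z'-z|\le\beta t$, then
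$|f(z')-f(z)|\le C\beta t(t+d)^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the maximum principle $1\le|f(z)/z|\le2$. Suppose that $b$ is the nearer
basepoint. Then $|z-\bar b|\ge\max(\sin\beta,|z-b|)$ and $|z-1|\le|z-b|+\beta$,
which gives (i). If $d\le\frac12$, then $|z-1|=|b-1|e^{O(d)}$ and
$|z-\bar b|=|b-\bar b|e^{O(d)}$. The first identity in \eqref{eq:explicit}
shows that $|f(z)/z|=e^{O(\sqrt d)}$, and (ii) follows. For (iii), if
$t\le d/10$, integrate (i) along a path in $\Delta$ of length at most
$3\beta t$. Otherwise apply (ii) to both $z$ and $z'$.
\end{proof}

\section{The density away from the newest basepoints}\label{sec:away}

The two bounds in this section hold for every sequence of angles. The first
also holds for every particle.

\begin{lemma}\label{lem:far}
For $n\ge1$ and $M>0$,
\[
 \int_{\{|f_n'(e^{\sigma+i\theta})|\le M\}}
 |\Phi_n'(e^{\sigma+i\theta})|^\nu\dd\theta\le CM^{\nu-1}Z_{n-1},
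\]
where $\nu\ge1$, and $C$ depends only on $\nu$ and a bound for the diameter of
$P$.
\end{lemma}

\begin{proof}
As $\Phi_{n-1}'$ has no zeros in the simply connected domain $\Delta$, the
function $\psi(z)=\Phi_{n-1}'(e^\sigma z)^\nu$ is analytic, and
$\|\psi\|=Z_{n-1}$. If $|z|\ge e^\sigma$, then $z$ and $e^\sigma z$ are a
bounded hyperbolic distance apart, so $|\Phi_{n-1}'(z)|^\nu\le C|\psi(z)|$. The
integrand is therefore at most $CM^{\nu-1}|(\psi\circ f_n)f_n'|$, and Lemma
\ref{lem:hardy} applies.
\end{proof}

From here to the end of Section \ref{sec:proof} the particles are slits.

\begin{lemma}\label{lem:universal}
We have $\delta\succeq s$ and
$\int_{-\pi}^\pi\delta^{-1}\dd\theta\preceq\Lambda$. If $\nu\ge2$, $n\ge2$ and
$0<y\le1$, then
\begin{equation}\label{eq:universal}
 \int_{\{d_n\ge y\}}|\Phi_n'(w)|^\nu\dd\theta
 \preceq\Lambda s^{1-\nu}(s^2/y)^{\nu2^{-n}}.
\end{equation}
In particular, taking $y=s$, we have $Z_n\preceq\Lambda s^{1-\nu}$.
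\end{lemma}

\begin{proof}
We have $|w_k|\preceq1$, and $|w_k|-1\le\beta d_k$ if $d_k<1$. So
\eqref{eq:SP} gives $|\Phi_{k,n}'(w)|\preceq d_k/\sigma$, and hence
$\delta\succeq s$.

Next,
\[
 \frac1\delta\le\sum_{k=1}^n|\Phi_{k,n}'(w)|
 \Big(1+\sum_\pm\frac{\beta}{|w_k-e^{i(\theta_k\pm\beta)}|}\Big).
\]
For $v\in\T$ we have $|w_k-e^{-\sigma}v|\le2|w_k-v|$, because
$|w_k|\ge e^\sigma$. The function $\psi(z)=1/(z-e^{-\sigma}v)$ has
$\|\psi\|\le C\log(1/\sigma)\le C\Lambda$. Applying Lemma \ref{lem:hardy}
$n-k$ times, to this function and to $\psi=1$, proves the second claim.

Finally, suppose that $d_n\ge y$. By Lemma \ref{lem:slit}(i),
$r_{n-1}\le C\delta y^{-1/2}$, and for every $k\ge1$
\begin{equation}\label{eq:r}
 r_{k-1}\le Cr_kd_k^{-1/2}\le Cr_k^{1/2}.
\end{equation}
Thus $r_0\le C(\delta^2/y)^{2^{-n}}$, and
\[
 |\Phi_n'(w)|^\nu=(r_0/\delta)^\nu
 \le C\delta^{-1}\,\delta^{1-\nu+\nu2^{1-n}}y^{-\nu2^{-n}}.
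\]
The exponent $1-\nu+\nu2^{1-n}$ is at most $0$, so \eqref{eq:universal} follows
from the first two claims.
\end{proof}

\section{The density near the newest basepoints}\label{sec:newest}

Throughout this section we assume the hypotheses of Theorem \ref{thm:step}.
Call a quantity $x$ \emph{negligible} if $\Lambda^jC^{1/c}x\to0$ for all fixed
$j$ and $C$, uniformly in any other variables. Writing $\Lambda=2^Ny$, where
$y/N\to\infty$ by \eqref{eq:sigma}, we see that $s^{2^{-N}}=e^{-y}$ is
negligible. So is any fixed positive power of it.

We use the scales
\[
 R_n=s^{(3/4)^{\max(m-n,0)}},\qquad D_n=R_n^{3/4},\qquad X=R_1^{2^{-m}},\qquad
 L_n=\begin{cases}X^{1/\nu},&n<m,\\2D_n,&n\ge m.\end{cases}
\]
They satisfy $R_{n-1}^{4/3}\le R_n\le R_{n-1}$ and $10R_n\le D_n\le L_n/2$. For
$n\ge m$ we have $R_n=s$ and $\beta D_n=D$. Since $(3/16)^m\ge2^{-N}$, the
quantity $R_1^{4^{-m}}$ is negligible. Hence so are $R_1$, $X$ and
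$L_n^{2^{-n}}$ for $n\le N$.

\begin{definition}
Step $n$ is \emph{good} if
$\min_\pm|\theta_{n+1}-(\theta_n\pm\beta)|\le\beta D_n$. We write $G_n$ for the
event that steps $1,\dots,n-1$ are good.
\end{definition}

A choice $\theta_{n+1}=\theta$ which makes step $n$ good has $d_n\le2D_n$. Any
other choice has $d_n\ge D_n/2$.

\subsection{An estimate for the derivative}

\begin{lemma}\label{lem:track}
Let $n\le N$. There is a number $\Gamma_n$, depending only on $n$ and $c$, with
$1\preceq\Gamma_n\preceq1$, such that on $G_n$
\[
 |\Phi_n'(w)|=\Gamma_nd_n^{\,2^{-n}-1}(1+O(E))
 \qquad\text{whenever }R_n\le d_n\le L_n,
\]
where $E$ is deterministic and negligible. Consequently, on $G_n$,
\begin{equation}\label{eq:Zlower}
 Z_n\succeq R_n^{1-p_n},\qquad p_n=\nu(1-2^{-n}).
\end{equation}
\end{lemma}

\begin{proof}
Put $E'=L_n^{2^{-n}}+R_1^{1/12}$. We show by downward induction on $k$ that
$R_k\le d_k\le C_0^2L_n^{2^{k-n}}$, for a large constant $C_0$. Suppose this
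holds for some $k\ge2$. By Lemma \ref{lem:slit}(ii),
\[
 |w_{k-1}-e^{i\theta_k}|=\beta B_1d_k^{1/2}e^{O(E')}.
\]
The point $e^{i\theta_k}$ is within $\beta D_{k-1}$ of a basepoint of particle
$k-1$, and $D_{k-1}/d_k^{1/2}\le R_{k-1}^{3/4-2/3}\le E'$. Therefore
\[
 d_{k-1}=B_1d_k^{1/2}e^{O(E')},
\]
which continues the induction. Solving this recursion gives
\[
 \log d_k=2^{k-n}\log d_n+2(1-2^{k-n})\log B_1+O(E').
\]
Now multiply the estimates $|f_k'(w_k)|=B_2d_k^{-1/2}e^{O(E')}$ over
$1\le k\le n$, and take $E=NE'$. For \eqref{eq:Zlower}, integrate over
$\theta-\theta_n-\beta\in[2\beta R_n,3\beta R_n]$, where $R_n\le d_n\le5R_n$.
\end{proof}

\subsection{Growth of the normalising factor}

For $n<m$, the bound \eqref{eq:Zlower} is too weak to compete with
\eqref{eq:universal}. We use Lemma \ref{lem:far} instead, which requires $Z_n$
to be much larger than $Z_{n-1}$.

\begin{lemma}\label{lem:growth}
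Let $1\le n<m$. On $G_n$, the conditional probability that step $n$ is good and
$Z_{n+1}<Z_n/X$ is at most $e^{-1/c}$.
\end{lemma}

\begin{proof}
Take $w=e^{\sigma+i\theta_{n+1}}$. For a large constant $C_1$, the inequality
\begin{equation}\label{eq:typical}
 \delta|\Phi_n'(w)|^\nu\ge C_1^{-1/c}\Lambda^{-1}Z_n
\end{equation}
fails with conditional probability at most
$C_1^{-1/c}\Lambda^{-1}\int\delta^{-1}\dd\theta\le e^{-1/c}$, by Lemma
\ref{lem:universal}. Assume that \eqref{eq:typical} holds and that step $n$ is
good. Put $u=\max(\delta,s)$, so that $u\preceq\delta$ and $u\le d_n\le2D_1$.

Let $w'=e^{\sigma+i\theta'}$ with $|\theta'-\theta_{n+1}-\beta|\le\beta u$, and
put $w_k'=\Phi_{k,n+1}(w')$. We compare the points $w_k'$ with the points
$w_k$. For a large constant $C_2$, define
\[
 t_n=C_2\sqrt u,\qquad t_{k-1}=C_2t_k(t_k+d_k)^{-1/2}.
\]
We have $t_{k-1}\le C_2t_k^{1/2}$ and, while $d_k\le\frac12$, also
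$d_{k-1}\le Cd_k^{1/2}+D_1$. So all the $t_k$ and $d_k$ are
$O(D_1^{2^{-m}})$, and in particular at most $\frac14$. Lemma
\ref{lem:slit}(ii) gives $|f_{n+1}'(w')|\ge u^{-1/2}/C$ and
$|w_n'-w_n|\le\beta t_n$. By part (iii) and induction,
$|w_k'-w_k|\le\beta t_k$ for all $k\le n$. Using (ii) again,
\[
 |f_k'(w_k')|\ge\frac{(t_k+d_k)^{-1/2}}{C}=\frac{t_{k-1}}{CC_2t_k}.
\]
The product telescopes, and we obtain $|\Phi_{n+1}'(w')|\succeq t_0/u$.

Let $x_k=t_k/r_k$, so that $x_n\ge u^{-1/2}\ge1$. If $x_k\ge1$ and $C_2$ is
large, then \eqref{eq:r} and $r_k\le d_k$ give
\[
 x_{k-1}\ge\frac{C_2}{C}\,\frac{x_k}{(1+x_k)^{1/2}}\ge x_k^{1/2}.
\]
Hence $x_0\ge u^{-2^{-n-1}}$ and
$|\Phi_{n+1}'(w')|\succeq x_0r_0/\delta=x_0|\Phi_n'(w)|$. Integrating over
$\theta'$, and using \eqref{eq:typical}, $\nu\ge2$ and $n\le m-1$, we find
\[
 Z_{n+1}\succeq u\,x_0^\nu|\Phi_n'(w)|^\nu
 \succeq\Lambda^{-1}D_1^{-2^{-n}}Z_n\ge\Lambda^{-1}X^{-3/2}Z_n.
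\]
As $X$ is negligible, $Z_{n+1}\ge Z_n/X$ for small $c$.
\end{proof}

\subsection{Concentration during the first steps}

\begin{proposition}\label{prop:first}
The probability of $G_m$ tends to one.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:slit}, the probability that step $1$ is not good is at most
\[
 C\,\frac{1+\beta\int_{D_1}^1x^{-\nu/2}\dd x}
 {\beta\int_s^{1/4}x^{-\nu/2}\dd x}.
\]
This is negligible if $\nu>2$. If $\nu=2$, it is
$O\big((\beta\Lambda)^{-1}+(3/4)^m\big)=o(1)$.

Now let $2\le n<m$, and suppose that $G_n$ holds and $Z_n\ge Z_{n-1}/X$. By
Lemmas \ref{lem:slit}(i) and \ref{lem:far},
\[
 h_{n+1}(\{d_n>L_n\})\le CL_n^{-(\nu-1)/2}X\le CX^{1/2}.
\]
Since $p_n\ge\frac32$, Lemma \ref{lem:track} gives
\[
 h_{n+1}(\{D_n/2\le d_n\le L_n\})\preceq(R_n/D_n)^{p_n-1}\le R_1^{1/8}.
\]
Both bounds are negligible. With Lemma \ref{lem:growth}, this shows that
$G_{n+1}$ holds and $Z_{n+1}\ge Z_n/X$, except with conditional probability at
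most $2e^{-1/c}$. The case $n=1$ of that lemma starts the induction, and
$me^{-1/c}\to0$.
\end{proof}

\section{Proof of the results for slits}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
Let $m\le n\le N$ and suppose that $G_n$ holds. By \eqref{eq:universal} with
$y=s^{3/4}/2$, and by \eqref{eq:Zlower}, the conditional probability that step
$n$ is not good is
\[
 \preceq\frac{\Lambda s^{1-\nu+\frac54\nu2^{-n}}}{s^{1-\nu+\nu2^{-n}}}
 =\Lambda s^{\nu2^{-n-2}},
\]
which is negligible. The reflection $\theta\mapsto2\theta_n-\theta$ preserves
$d_n$ and exchanges the two intervals in \eqref{eq:step}, on which
$s\le d_n\le L_n$. By Lemma \ref{lem:track} their masses differ by a negligible
amount. So \eqref{eq:step} holds on $G_n$. By Proposition \ref{prop:first} and
a union bound, $G_{N+1}$ has probability tending to one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slit}]
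We construct independent fair signs $\eps_n$ along with the process. Whether
\eqref{eq:step} holds is determined by $\theta_1,\dots,\theta_n$. If it holds
and $n\ge m$, we can choose $\eps_n$, conditionally fair given the past, so
that $|\theta_{n+1}-\theta_n-\beta\eps_n|\le D$ except with probability
$2e^{-1/c}$. Otherwise we toss a new coin. Put $S_n=\eps_1+\dots+\eps_n$. With
probability tending to one,
\[
 \max_{n\le N}|\theta_{n+1}-\beta S_n|\le3m\beta+ND=o(1).
\]
Since $\beta^2/c\to4$, Donsker's theorem gives $\xi^c\to2B$. The clusters
converge by Section \ref{sec:loewner}, as $cN\to T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In this proof let $N$ be the largest integer with
$N2^N\sqrt{\log(1/c)}\le\Lambda$. Then $cN\to T_*$ and Theorem \ref{thm:step}
applies. With probability tending to one, $\tau>N$ and, by \eqref{eq:Zlower},
\begin{equation}\label{eq:ZN}
 Z_N\ge s^{1-\nu}\exp\big(-Cc^{-1}\sqrt{\log(1/c)}\big).
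\end{equation}
Fix $T>T_*$ and let $N'=\lfloor T/c\rfloor$. Except with probability $2Tc$, we
have $\theta_{n+1}\in I_n^+\cup I_n^-$ for all $m\le n<\min(\tau,N')$. We show
that these events force $\tau\le N'$ when $c$ is small.

Suppose that $\tau>N'$, and let $N\le n<N'$. Let $I$ be whichever of $I_n^\pm$
does not contain $\theta_{n+1}$. Its points are at distance between $1.8\beta$
and $2.2\beta$ from $\theta_{n+1}$. Let $J$ be the interval of angles which
$f_{n+1}$ maps onto $I$. By \eqref{eq:explicit}, the maps
$\zeta\mapsto\beta^{-1}\log f(e^{\beta\zeta})$, extended by reflection,
converge to $\sqrt{\zeta^2+1}$ locally uniformly off $[-i,i]$. Hence $J$ is at
distance at least $2\beta$ from $\theta_{n+1}$, so it misses $I_{n+1}^\pm$. For
the same reason $|f_{n+1}'|\asymp1$ near $e^{i\theta}$ for $\theta\in J$, and
so $f_{n+1}(e^{\sigma+i\theta})$ is a bounded hyperbolic distance from
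$e^\sigma f_{n+1}(e^{i\theta})$. By Koebe's theorem and a change of variables,
\[
 2c^2Z_{n+1}\ge h_{n+2}(J)Z_{n+1}\ge\frac{h_{n+1}(I)Z_n}{C}\ge\frac{Z_n}{3C}.
\]
Thus $Z_{N'}\ge c^{-(N'-N)}Z_N$, where $N'-N\sim(T-T_*)/c$. On the other hand
$\Lambda\preceq1$ here, so Lemma \ref{lem:universal} gives
$Z_{N'}\le C^{1/c}s^{1-\nu}$. These two bounds contradict \eqref{eq:ZN}.
\end{proof}

\section{General particle shapes}\label{sec:shapes}

\subsection{From angles to clusters}

Let $Q\neq\{0\}$ be a compact convex subset of $\{\re z\ge0\}$ which contains
$0$ and is symmetric about the real axis. The conformal map from $\Delta$ onto
the complement of $Q\cup(-Q)$ has the form $\rho(z+\gamma/z+\cdots)$, with
$\rho>0$ and $\gamma$ real. By the area theorem $|\gamma|\le1$, and the
inequality is strict if $Q$ has positive area. Define
$\kappa(Q)=8/(1+\gamma)\in[4,\infty]$. By Carath\'eodory's kernel theorem, this
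is continuous in $Q$ for the Hausdorff metric.

\begin{lemma}\label{lem:kappa}
For any family $(P_c)$, we have $\beta\to0$ and $\beta^2/c\ge4-o(1)$ as
$c\to0$. If $(P_c-1)/\lambda_c\to Q$ for some $\lambda_c>0$, then the family is
$\kappa(Q)$-stable.
\end{lemma}

\begin{proof}
The function $\log(f(z)/z)$ has positive real part and equals $c$ at infinity.
So $f$ tends to the identity, and hence the diameter of
$P_c\subset\{\re z\ge1\}$ tends to $0$. Let $\chi(z)=(z-1)/(z+1)$, and let
$G(z)=\rho(z+\gamma/z+\cdots)$ be the odd conformal map from $\Delta$ onto the
complement of $\chi(P_c)\cup(-\chi(P_c))$. Then $\rho\to0$ and $|\gamma|\le1$.

The relation $F(\rho(z-1/z))=G(z)$ defines a conformal map $F$ from the right
half-plane onto the complement of $\chi(P_c)$ in that half-plane. It sends
$[-2i\rho,2i\rho]$ to $\partial\chi(P_c)$, and
$F(z)=z+\rho^2(1+\gamma)/z+O(\rho^4)$ near $1$. We have
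$f(z)=\chi^{-1}(F(k\chi(z)))$, where $F(k)=1$. It follows that
$e^{-c}=kF'(k)$ and $k\tan(\beta/2)=2\rho$, so
\[
 c=2\rho^2(1+\gamma)+O(\rho^4),\qquad\beta\sim4\rho.
\]
Thus $c/\beta^2=(1+\gamma)/8+o(1)$. The last claim follows from the kernel
theorem, since $2\chi(P_c)/\lambda_c\to Q$.
\end{proof}

The bound $\kappa\ge4$ was stated, with a sketch of a different proof, in
\cite[Section 6]{Higgs}.

\begin{lemma}\label{lem:clusters}
Let $(P_c)$ be $\kappa$-stable, and suppose that
$\max_{n\le N}|\theta_{n+1}-\beta S_n|\to0$ in probability. If $S$ is a simple
symmetric random walk, then $K_N$ converges in distribution to the
$\SLE_\kappa$ hull of capacity $T$. If $S_n=\eps n$ for a single sign $\eps$,
then $K_N\to e^T\overline\D$ in probability.
\end{lemma}

\begin{proof}
The Herglotz measure of $\log(f(z)/z)$ has mass $c$ and is supported within
$\beta$ of $1$. So in the coordinate $u=\log z$, on a half-plane $\re u\ge y>0$,
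the map $f_k$ is
\[
 u\mapsto u+c\,\frac{e^u+e^{i\theta_k}}{e^u-e^{i\theta_k}}+o(c),
\]
uniformly in $u$ and $k$. The same holds for the slit of capacity $c$. Both
maps preserve the half-plane, and the fraction is Lipschitz there. By the
discrete Gr\"onwall inequality, replacing every particle by a slit at the same
angle changes $\log\Phi_N$ by $o(1)$. It therefore suffices to find the limit
of the driving measure given by $\xi^c$.

For the random walk with $\kappa<\infty$, use Donsker's theorem. In the other
cases, fix an integer $l\ne0$ and $t\le T$, and let
$Y=c\sum_{n<t/c}e^{il\beta S_n}$. For the random walk,
\[
 \mathbb E|Y|^2\le\frac{2c^2(N+1)}{1-\cos l\beta}=O(c/\beta^2),
\]
which tends to $0$ if $\kappa=\infty$. For $S_n=\eps n$ we have
$Y=O(c/\beta)=o(1)$. In both cases the driving measure tends to the uniform one
in probability.
\end{proof}

\subsection{The map near a basepoint}

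In this subsection and the next the particle is fixed, and constants may depend
on it and on $n$. A positive function $g$ is \emph{regularly varying of index
$\alpha$} if $g(yr)/g(r)\to y^\alpha$ as $r\to0$, for every $y>0$. We use the
standard facts that this convergence is locally uniform, and Karamata's theorem
\cite[Chapter 1]{BGT}: $rg(r)/\int_0^rg\to\alpha+1$ if $g$ is integrable at
$0$, and $rg(r)/\int_r^1g\to-\alpha-1$ if $\alpha<-1$.

The boundary of $\Delta\setminus P$ has bounded rotation. For such domains,
$\arg f'$ is the Poisson integral of the angle between the tangents at
$f(e^{it})$ and at $e^{it}$ (see \cite[Section 3.5]{Pom}, applied to
$1/f(1/z)$). Integration by parts gives Paatero's form of the
Schwarz--Christoffel formula,
\begin{equation}\label{eq:SC}
 f'(z)=e^c\Big(1-\frac bz\Big)^{a-1}\Big(1-\frac{\bar b}z\Big)^{a-1}
 \exp\int_\T\log\Big(1-\frac vz\Big)\dd\mu(v).
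\end{equation}
Here $\mu$ has no atoms at $b$ and $\bar b$, and for an arc $I$ avoiding these
points, $\pi\mu(I)$ is the angle through which the tangent turns along $f(I)$.
Since $P$ and $\D$ are convex, $\mu$ is finite and \emph{positive}. In
particular, $f'$ is bounded outside any neighbourhood of $\{b,\bar b\}$. For
$z$ near $b$ put
\[
 V(z)=V(\bar z)=\int_\T\log^+\frac{|z-b|}{2|z-v|}\dd\mu(v)\ge0.
\]

\begin{lemma}\label{lem:gauge}
There is an increasing function $\phi$, with $\phi(0)=0$ and with $\phi'$
continuous and regularly varying of index $a-1$, such that as $r=|z-b|\to0$ in
$\Delta$,
\[
 |f(z)-1|\sim\phi(r),\qquad|f'(z)|\sim\phi'(r)e^{-V(z)}.
\]
Moreover, $V(z)\to0$ as $z\to b$ with $\arg z\ge\beta$. If $\partial P$ is
Dini-smooth near $1$, no restriction on $\arg z$ is needed.
\end{lemma}

\begin{proof}
Let $\ell(r)=\exp\int\log\max(r,|v-b|)\dd\mu(v)$. Then
\begin{equation}\label{eq:ell}
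 \log\frac{\ell(r)}{\ell(r')}=\int_{r'}^r\mu(B(b,t))\frac{\mathrm dt}t,
\end{equation}
so $\ell$ is regularly varying of index $0$. Put
$g(r)=e^c|b-\bar b|^{a-1}r^{a-1}\ell(r)$. The ratio
$\max(|z-v|,r/2)/\max(r,|v-b|)$ lies in $[\frac14,2]$, and tends to $1$ for
each $v\ne b$. By \eqref{eq:SC} and bounded convergence,
$|f'(z)|\sim g(r)e^{-V(z)}$.

On the ray $z=b(1+r)$ we have $V=0$, and $\arg f'(z)$ converges by
\eqref{eq:SC}. Since $f$ is continuous at $b$, the integral
$\phi(r)=\int_0^rg$ is finite, and $|f(z)-1|\sim\phi(r)$ on this ray. For
general $z$, integration along $b(z/b)^t$, $0\le t\le1$, gives
$|f(z)-1|\le(1+o(1))\phi(r)$. By Karamata's theorem $\phi$ has index $a$, and
$r\phi'(r)=O(\phi(r))$. So the functions
\[
 H_r(\zeta)=\frac{f(be^{r\zeta})-1}{\phi(r)},\qquad\re\zeta>0,
\]
are bounded and equicontinuous on each half-annulus $1/R<|\zeta|<R$. Any
subsequential limit $H$ satisfies $|H(\zeta)\zeta^{-a}|\le1$, with equality at
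$\zeta=1$. By the maximum principle equality holds everywhere. Taking
$|\zeta|=1$ proves that $|f(z)-1|\sim\phi(r)$.

For $t\le r/2$, the arc $\T\cap B(z,t)$ avoids $b$, and its image has length at
most $Ct\phi'(r)$. If $\arg z\ge\beta$, this image lies in $\T$. So in both of
the stated cases $\mu(B(z,t))\le\omega(Ct\phi'(r))$ for a Dini modulus
$\omega$, and
\[
 V(z)=\int_0^{r/2}\mu(B(z,t))\frac{\mathrm dt}t
 \le\int_0^{Cr\phi'(r)}\omega(t)\frac{\mathrm dt}t\to0.\qedhere
\]
\end{proof}

Let $\phi_n$ be the $n$-fold iterate of $\phi$. Then $\phi_n$ and $\phi_n'$ are
regularly varying of indices $a^n$ and $a^n-1$. Also $\phi(r)/r\to\infty$ and
$\phi_n'(r)/\phi_{n-1}'(r)\to\infty$ as $r\to0$.

\subsection{The limit as $\sigma$ tends to zero}

Fix signs $\eps=(\eps_1,\dots,\eps_n)$. The \emph{exact walk} has
$\theta_{k+1}=\theta_k+\beta\eps_k$, and for these angles we define
\[
 q_\eps(\sigma)=
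 \frac{|\Phi_n'(e^{\sigma+i(\theta_n+\beta\eps_n)})|}{\phi_n'(\sigma)}.
\]
More generally, we let $\sigma\to0$ along a sequence, and allow any angles with
\begin{equation}\label{eq:near}
 \theta_1=0,\qquad\theta_{k+1}=\theta_k+\beta\eps_k+O(\sigma)\quad(k<n).
\end{equation}

\begin{lemma}\label{lem:profile}
Assume \eqref{eq:near}, and let $\hat z=e^{i(\theta_n+\beta\eps_n)}$.
\begin{enumerate}
\item[(i)] Let $w\in\Delta$ with $r=|w-\hat z|\to0$ and $\sigma=O(r)$, and put
$z_k=e^{-i\theta_k}\Phi_{k,n}(w)$. Then
\[
 |\Phi_n(w)-1|\sim\phi_n(r),\qquad
 |\Phi_n'(w)|\sim\phi_n'(r)\exp\Big(-\sum_{k=1}^nV(z_k)\Big).
\]
\item[(ii)] If $q_\eps(\sigma)\to q\in\{0,1\}$, then
$|\Phi_n'(\hat ze^{\sigma\zeta})|/\phi_n'(\sigma)\to q|\zeta|^{a^n-1}$ locally
uniformly in $\re\zeta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $z_{k-1}=e^{i(\theta_k-\theta_{k-1})}f(z_k)$ and $\sigma=o(\phi(r))$.
By Lemma \ref{lem:gauge} and downward induction,
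$|z_k-e^{i\beta\eps_k}|\sim\phi_{n-k}(r)$. Part (i) follows by the chain rule.

For (ii), take $w=\hat ze^\sigma$, and let $z_k^0$ be the points $z_k$ for the
exact walk, so that $z_n=z_n^0$. Since $|f'(z_n)|\to\infty$, \eqref{eq:SP}
shows that $(|f(z_k)|-1)/\sigma\to\infty$ for every $k$. A rotation by
$O(\sigma)$ therefore moves $f(z_k)$ a hyperbolic distance $o(1)$. As $f$ does
not increase hyperbolic distances, the distance from $z_k$ to $z_k^0$ is
$o(1)$. By Koebe's theorem $|f'(z_k)|\sim|f'(z_k^0)|$, which proves (ii) at
$\zeta=1$.

By (i), the analytic functions
$\zeta^{1-a^n}\Phi_n'(\hat ze^{\sigma\zeta})/\phi_n'(\sigma)$ have modulus at
most $1+o(1)$ on compact sets. They also have no zeros. Now apply to their
subsequential limits the maximum principle if $q=1$, and Hurwitz's theorem if
$q=0$.
\end{proof}

\begin{lemma}\label{lem:admissible}
For each $N$ there is a sequence $\sigma\to0$ along which $q_\eps(\sigma)\to1$
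for every $\eps$ of length at most $N$. If $P$ is regular, every sequence
$\sigma\to0$ has this property.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:profile}(i), $q_\eps\le1+o(1)$, and $q_\eps\to1$ if and only
if $V(z_k)\to0$ for each $k$. This settles the Dini-smooth case. It also shows
that we need only consider length $N$, since the points $z_k$ for a final
segment of $\eps$ are among those for $\eps$. For the exact walk,
\[
 \int_0^rq_\eps(\sigma)\phi_N'(\sigma)\dd\sigma
 \ge e^{-r}|\Phi_N(\hat ze^r)-1|\sim\phi_N(r).
\]
So under the probability measure $\phi_N'(\sigma)\dd\sigma/\phi_N(r)$ on
$(0,r)$, the function $q_\eps$ is at most $1+o(1)$ and has mean at least
$1-o(1)$. It therefore tends to $1$ in probability as $r\to0$. There are
finitely many $\eps$, so the required sequence exists.

If $a>0$, the mass of $(r/2,r)$ tends to $1-2^{-a^N}>0$. Given any sequence
$\sigma\to0$, we can then find $\sigma'\in(\sigma/2,\sigma)$ with
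$q_\eps(\sigma')\to1$. Lemma \ref{lem:profile}(ii), applied along $\sigma'$
with $\zeta=\sigma/\sigma'$, and regular variation give $q_\eps(\sigma)\to1$.
\end{proof}

\begin{proposition}\label{prop:soft}
Let $\nu(1-a)>1$ and assume \eqref{eq:near}. Suppose that
$q_{(\eps_1,\dots,\eps_{n-1},\pm1)}(\sigma)\to q_\pm\in\{0,1\}$, with
$q_++q_->0$. Then
\[
 \lim_{R\to\infty}\limsup_{\sigma\to0}
 \Big|h_{n+1}\big([\theta_n\pm\beta-R\sigma,\theta_n\pm\beta+R\sigma]\big)
 -\frac{q_\pm}{q_++q_-}\Big|=0.
\]
\end{proposition}

\begin{proof}
Put $W_0=1$ and $W_n=\sigma\phi_n'(\sigma)^\nu$, so that $W_{n-1}=o(W_n)$. Let
$p=\nu(1-a^n)>1$, and let $r$ be the distance from $e^{\sigma+i\theta}$ to the
nearer basepoint of particle $n$. By Lemma \ref{lem:profile}(i), there is an
$r_*>0$ such that $|\Phi_n'(e^{\sigma+i\theta})|\le2\phi_n'(r)$ whenever
$r\le r_*$. By Karamata's theorem this region contributes $O(W_n)$ to $Z_n$,
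and its part outside the two intervals in the statement contributes at most
$(CR^{1-p}+o(1))W_n$.

On $\{r>r_*\}$ the derivative $f_n'$ is bounded, so by Lemma \ref{lem:far} this
set contributes $O(Z_{n-1})$. By induction on $n$, using only \eqref{eq:near},
we get $Z_n=O(W_n)$, and the contribution of $\{r>r_*\}$ is $o(W_n)$. Finally,
by Lemma \ref{lem:profile}(ii), the two intervals contribute
\[
 \Big(q_\pm\int_{-R}^R(1+x^2)^{-p/2}\dd x+o(1)\Big)W_n.\qedhere
\]
\end{proof}

The angles in Proposition \ref{prop:soft} are arbitrary subject to
\eqref{eq:near}. Its conclusion is therefore uniform over all angles for which
the errors in \eqref{eq:near} are at most a given multiple of $\sigma$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $c$, and let $\sigma\to0$ along a sequence as in Lemma
\ref{lem:admissible}. Let $\eps_n$ be the sign of $\theta_{n+1}-\theta_n$ in
the ALE process. By Proposition \ref{prop:soft} and induction on $n\le N$, the
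variables $(\theta_{n+1}-\theta_n-\beta\eps_n)/\sigma$ are tight, and the law
of $(\eps_1,\dots,\eps_N)$ tends to the uniform law.

Let $\Sigma_c$ be the set of $\sigma<c^4$ for which the process can be coupled
with a simple symmetric random walk $S$ so that, with probability at least
$1-c^3$,
\[
 |\theta_{n+1}-\theta_n-\beta(S_n-S_{n-1})|\le\sigma^{1/2}
 \quad\text{for all }n\le N.
\]
We have shown that $\Sigma_c$ contains all but finitely many terms of each
sequence as in Lemma \ref{lem:admissible}. So $\inf\Sigma_c=0$, and $\Sigma_c$
contains all small $\sigma$ if $P_c$ is regular. Since $N\sigma^{1/2}\le Tc$,
Lemma \ref{lem:clusters} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Let $Q_y$ be the filled ellipse with horizontal axis $[0,1]$ and height $y$.
The particles $1+\lambda Q_y$ are regular and have $a=0$. As $y\to0$ or
$y\to\infty$, a dilation of $Q_y$ tends to $[0,1]$ or $[-i,i]$, for which
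$\gamma=1$ or $\gamma=-1$ respectively. So $\kappa(Q_y)$ takes every value in
$(4,\infty)$, and we obtain $4$ and $\infty$ by letting $y$ vary with $c$. Now
apply Lemma \ref{lem:kappa} and Theorem \ref{thm:general}. For the disc, the
map defining $\gamma$ is a multiple of $1/\arctan(1/z)$. Thus $\gamma=\frac13$
and $\kappa=6$, in agreement with the value computed in \cite{Higgs}.
\end{proof}

\subsection{A particle for which the conjecture fails}

The idea is to let corners of $P$ accumulate at the point of contact. For
certain $\sigma$, a step which reverses the direction of the walk is penalised
by the zero of $f'$ at one of these corners.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $t_j=1/j!$, and let $Q$ be the convex hull of $0$, $2$ and the points
$1-e^{\pm it_j}$, $j\ge1$. The particles $P=1+\lambda Q$ have $a=0$, and by
Lemma \ref{lem:kappa} they form a $\kappa(Q)$-stable family with
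$\kappa(Q)<\infty$. Fix one of them. Let $e^{i(\beta-x_j)}$ be the preimage of
the vertex $1+\lambda(1-e^{-it_j})$, and let $\mu_j$ be the mass of $\mu$ at
this preimage. Then $x_j\downarrow0$ and, for large $j$,
\[
 \phi(x_j)\asymp t_j,\qquad\mu_j=\frac{t_{j-1}-t_{j+1}}{2\pi}\asymp t_{j-1}.
\]

We first show that
\begin{equation}\label{eq:corner}
 \mu_j\log(1/x_j)\to\infty.
\end{equation}
For $r\le x_{j-1}/2$ we have
$\mu(B(b,r))\le\sum_{k\ge j}\mu_k+C\phi(x_{j-1})\le C\mu_j$. By \eqref{eq:ell},
$\ell(x_jr)\ge x_j^{C\mu_j}\ell(r)$ for such $r$. Since $\phi(r)$ is a constant
multiple of $\int_0^r\ell(t)\dd t/t$, we get
\[
 \phi(x_j)\ge\phi(x_jx_{j-1}/2)\ge x_j^{C\mu_j}\phi(x_{j-1}/2).
\]
Hence $x_j^{C\mu_j}=O(t_j/t_{j-1})=O(1/j)$, which proves \eqref{eq:corner}.

Since $t_j^2=O(t_{j+1}^{3/2})$, points $z\in\partial P$ near $1$ satisfy
$\re z-1\le C|\im z|^{3/2}$. So points of $\Delta\setminus P$ near $1$ satisfy
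$|z|-1\le C|\arg z|^{3/2}$. By symmetry $\arg f(be^\sigma)$ is positive, and it
tends to $0$ with $\sigma$. We may therefore choose $\sigma_j\to0$ with
$\arg f(be^{\sigma_j})=x_j$.

Let $n\ge2$, and consider the exact walk with $\eps_1=\dots=\eps_{n-1}=1$ along
the sequence $\sigma_j$. If $\eps_n=1$, then $\arg z_k\ge\beta$ for every $k$,
so $q_\eps\to1$ by Lemmas \ref{lem:gauge} and \ref{lem:profile}(i). If
$\eps_n=-1$, then $z_{n-1}=b\,\overline{f(be^{\sigma_j})}$ lies within
$Cx_j^{3/2}$ of $e^{i(\beta-x_j)}$, while $|z_{n-1}-b|\sim x_j$. So
\[
 V(z_{n-1})\ge\mu_j\log\big(x_j^{-1/2}/C\big)\to\infty
\]
by \eqref{eq:corner}, and $q_\eps\to0$. The same holds with all signs reversed,
and $q_\eps\to1$ for both signs when $n=1$.

By Proposition \ref{prop:soft} and induction, with probability tending to one
as $j\to\infty$, each of the first $N$ steps has the sign $\eps_1$ of the
first, and the errors divided by $\sigma_j$ are tight. So for each $c$ we can
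choose $\sigma(c)=\sigma_j\le\sigma_0(c)$ such that
$\max_{n\le N}|\theta_{n+1}-\beta\eps_1n|\le c$ with probability at least
$1-c$. By Lemma \ref{lem:clusters}, the cluster converges to the disc.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels.
\emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{Garnett} J.~B. Garnett. \emph{Bounded Analytic Functions}.
Academic Press, 1981.
\bibitem{HL} M.~B. Hastings and L.~S. Levitov. Laplacian growth as
one-dimensional turbulence. \emph{Physica D} 116 (1998), 244--252.
\bibitem{Higgs} F.~Higgs. SLE scaling limits for a Laplacian random growth
model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 58 (2022), 1712--1739.
arXiv:2003.13632.
\bibitem{HiggsTip} F.~Higgs. Tip growth in a strongly concentrated aggregation
model follows local geodesics. arXiv:2304.04417.
\bibitem{JST} F.~Johansson Viklund, A.~Sola and A.~Turner. Scaling limits of
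anisotropic Hastings--Levitov clusters. \emph{Ann. Inst. H. Poincar\'e Probab.
Statist.} 48 (2012), 235--257. arXiv:0908.0086.
\bibitem{NST} J.~Norris, V.~Silvestri and A.~Turner. Scaling limits for planar
aggregation with subcritical fluctuations. arXiv:1902.01376.
\bibitem{NT} J.~Norris and A.~Turner. Hastings--Levitov aggregation in the
small-particle limit. \emph{Comm. Math. Phys.} 316 (2012), 809--841.
\bibitem{Pom} Ch.~Pommerenke. \emph{Boundary Behaviour of Conformal Maps}.
Springer, 1992.
\bibitem{STV} A.~Sola, A.~Turner and F.~Viklund. One-dimensional scaling limits
in a planar Laplacian random growth model. \emph{Comm. Math. Phys.} 371 (2019),
285--329.
\end{thebibliography}

\end{document}
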